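\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\begin{document}

\begin{frontmatter}

\title{Eigenfunctions with minimum support in the Johnson graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Johnson graph $J(n,w)$, $n\ge 2w$, has eigenspaces $U_0,\ldots,U_w$. We ask at how few vertices a nonzero function from $U_i\oplus\ldots\oplus U_j$ can be nonzero. We show that the answer is $2^i\binom{n-i-j}{w-j}$ for all $i\le j\le w$ if $n\ge 10w$, and already for $n\ge(2+o(1))w$ if $j=o(w)$. For each fixed $i$, we find the minimum support of an eigenfunction from $U_i$ in all but finitely many Johnson graphs. It equals $2^i\binom{n-2i}{w-i}$ for $n>2w$ and $2^i\binom{n-2i}{w-i-1}$ for $n=2w$. In both results the extremal functions are described when $j<w$ (respectively, $i<w$). We give applications to bitrades and inclusion matrices.
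\end{abstract}

\begin{keyword}
Johnson graph\sep eigenfunction\sep minimum support\sep null design\sep bitrade\sep inclusion matrix
\MSC[2010] 05C50\sep 05B30\sep 05E30
\end{keyword}

\end{frontmatter}

\section{Introduction}
This paper is about the sparsest eigenvectors of a graph.
\begin{problem}\label{P1}
Given a graph and one of its eigenvalues $\lambda$, how small can the support of a $\lambda$-eigenfunction be?
\end{problem}
The difference of two designs, perfect codes or equitable partitions with the same parameters lies in prescribed eigenspaces. Problem~\ref{P1} therefore governs the size of bitrades; see \cite{KMP} and the survey \cite{SV}. For the Hamming graph it was solved, even for sums of consecutive eigenspaces, by Valyuzhenich and Vorob'ev \cite{VV} and Valyuzhenich \cite{V}.

We treat the other basic association scheme of coding and design theory. The Johnson graph $J(n,w)$, $n\ge2w$, has the eigenvalues $\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\le i\le w$. Write $U_{[i,j]}(n,w)$ for the sum of the eigenspaces with numbers $i,\ldots,j$.
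\begin{problem}\label{P2}
For $0\le i\le j\le w\le n/2$, determine the smallest support of a nonzero function in $U_{[i,j]}(n,w)$.
\end{problem}
Three cases of Problem~\ref{P2} have their own history. For $j=w$ the functions are null designs, and the answer $2^i$ is classical \cite{FP,Hwang}. For $i=0$ they are the polynomials of degree at most $j$. Answering a question of Keevash \cite{Keevash}, Grosu, Person and Szab\'o \cite{GPS} obtained the value $\binom{n-j}{w-j}$ for fixed $w$ and large $n$. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS} gave an asymptotically tight bound when $j$ is small compared with $w$.

The case $i=j$ is Problem~\ref{P1}. Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} found the value $2^i\binom{n-2i}{w-i}$ and the extremal functions for fixed $i$, $w$ and sufficiently large $n$. Vorob'ev later settled $i=1$ for all $n$ (see \cite{SV}). To our knowledge, for $2\le i<w$ the only general exact result is that of \cite{VMV}.

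We prove two theorems. The first (Theorem~\ref{T2}) says that the answer to Problem~\ref{P2} is
$$2^i\binom{n-i-j}{w-j}\qquad\text{whenever}\qquad n\ge\min\{10w,\ 2w+20j^{1/5}w^{4/5}\}.$$
So all eigenvalues are covered once $n\ge10w$. For $j=o(w)$ the threshold is $(2+o(1))w$. This is asymptotically optimal, because the formula fails for eigenfunctions at $n=2w$.

The second (Theorem~\ref{T3}) solves Problem~\ref{P1} for each fixed $i$ in all but finitely many Johnson graphs. Here $w$ is arbitrary, and the graphs $J(2w,w)$ have a different answer from all the others. We do not settle the case where $i$ is large and $n<10w$; Remark~\ref{R1} shows that further exceptions occur there.

From \cite{VMV} we take the partial differences of a function and the grouping of coordinates into classes. From \cite{VV,V} we take the induction through all the spaces $U_{[i,j]}$ by fixing one coordinate. The new step is a weighted problem in the hypercube in which one measure defines orthogonality and another measures the support. The second measure is allowed to change during the induction, and its values are Krawtchouk coefficients. With this freedom the induction loses nothing.

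Sections~\ref{S2} and~\ref{S3} contain notation and auxiliary facts. The extremal functions are constructed in Section~\ref{S4}, and the weighted problem is solved in Section~\ref{S5}. The two main theorems are proved in Sections~\ref{S6} and~\ref{S7}. Applications are given in Section~\ref{S8}.

\section{Basic definitions}\label{S2}
We identify a binary word $x$ with the set of positions of its ones and write $|x|$ for its weight. The vertices of $J(n,w)$ are the words of length $n$ and weight $w$. Two of them are adjacent if they differ in two positions. We always assume $n\ge2w$. Functions are real-valued, and $|f|$ is the cardinality of the support $Supp(f)=\{x\mid f(x)\ne0\}$. The {\em density} of $f$ is $|f|/\binom nw$. We put $\binom kt=0$ for $t<0$ and for $t>k$.

Let $U_i(n,w)$ be the eigenspace of $\lambda_i(n,w)$. The eigenspaces are pairwise orthogonal. The space $U_{[0,j]}(n,w)$ consists of the restrictions of the polynomials of degree at most $j$, and the monomials $x_J=\prod_{a\in J}x_a$ with $|J|=j$ form a basis of it \cite{Delsarte}. Hence $f\in U_{[i,j]}(n,w)$ if and only if $f$ is given by a polynomial of degree at most $j$ and
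\begin{equation}\label{orth}
\sum_x f(x)Q(x)=0\quad\text{for every polynomial $Q$ of degree less than $i$.}
\end{equation}
A lower index $-1$ is read as $0$. Polynomials on binary words are always reduced to multilinear form.

A word $x$ {\em splits} a pair of coordinates $\{a,b\}$ if $x_a\ne x_b$. The {\em partial difference} of $f$ is the function
$$f^{ab}=f|_{x_a=1,\,x_b=0}-f|_{x_a=0,\,x_b=1}$$
on $J(n-2,w-1)$. The pair $\{a,b\}$ is {\em active} if $f^{ab}\not\equiv0$. A pair is inactive exactly when its transposition preserves $f$. So the coordinates fall into {\em classes}, and the active pairs are those that meet two classes. Clearly,
\begin{equation}\label{split}
|\{x\in Supp(f)\mid x\text{ splits }\{a,b\}\}|\ \ge\ |f^{ab}|.
\end{equation}
The coordinates missed by a maximal family of disjoint active pairs lie in a single class.

For $i\ge 0$ and $0\le j\le w\le k$, let $\mathcal P(m,k,w;i,j)$ be the space of polynomials $P$ on $\{0,1\}^m$ of degree at most $j$ such that
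\begin{equation}\label{orth2}
\sum_{y\in\{0,1\}^m}\binom{k}{w-|y|}P(y)Q(y)=0\quad\text{for every $Q$ of degree less than $i$.}
\end{equation}
A polynomial of degree at most $j$ is determined by its values on the words of weight at most $j$, and these words have positive coefficients in (\ref{orth2}). Taking $Q=P$, we see that a nonzero member of this space has degree at least $i$.

Let $E(r,c,t)$ be the coefficient of $\zeta^t$ in $(1-\zeta)^r(1+\zeta)^c$. It is zero for $t<0$, and $E(0,c,t)=\binom ct$. Finally, put
$$\kappa(w,r)=2w+r+\sqrt{8w(r+1)}.$$

\section{Preliminaries}\label{S3}
For eigenfunctions, the first part of the next lemma is from \cite{VMV}.
\begin{lemma}\label{Ldiff}
Let $f\in U_{[i,j]}(n,w)$.
\begin{enumerate}
\item If $j\ge1$, then $f^{ab}\in U_{[i-1,j-1]}(n-2,w-1)$.
\item The function $g=(x_{n+1}-x_{n+2})f$ belongs to $U_{[i+1,j+1]}(n+2,w+1)$, and $|g|=2|f|$.
\end{enumerate}
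\end{lemma}
\begin{proof}
A partial difference lowers the degree of a multilinear polynomial. For $Q$ not involving $x_a,x_b$ we have $\sum f^{ab}Q=\sum f\cdot(x_a-x_b)Q$. This gives the first part. The function $g$ vanishes on the words that do not split $\{n+1,n+2\}$. Hence $|g|=2|f|$ and $\sum gQ=\sum f\cdot Q^{n+1,n+2}$, which gives the second part.
\end{proof}

\begin{lemma}\label{Lred}
Suppose that a nonzero $f\in U_{[i,j]}(n,w)$ has a class $K$ of size $k\ge w$. Let $y$ be the restriction of $x$ to the other $m=n-k$ coordinates. Then $f(x)=P(y)$ for a nonzero $P\in\mathcal P(m,k,w;i,j)$, and
$$|f|=\sum_{y\in Supp(P)}\binom k{w-|y|}.$$
\end{lemma}
\begin{proof}
Average a polynomial for $f$ over the permutations of $K$. The coordinates in $K$ then occur only through elementary symmetric polynomials. On $J(n,w)$ the one of degree $s$ equals $\binom{w-|y|}{s}$, a polynomial of degree at most $s$ in $y$. This gives $P$. Every $y$ extends to exactly $\binom k{w-|y|}$ vertices, which gives (\ref{orth2}) and the formula for $|f|$.
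\end{proof}

\begin{lemma}\label{Lrestr}
Let $i\ge1$ and $0\ne P\in\mathcal P(m,k,w;i,j)$. Write $P=P_0+y_mG$, where $P_0$ and $G$ do not involve $y_m$. Then:
\begin{enumerate}
\item $P_0\in\mathcal P(m-1,k,w;i-1,j)$ and $G\in\mathcal P(m-1,k-1,w-1;i-1,j-1)$.
\item If $G=0$, then $P_0\in\mathcal P(m-1,k+1,w;i,j)$.
\item If $P_0=0$, then $G\in\mathcal P(m-1,k,w-1;i,j-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree bounds are clear. Let $Q$ be a polynomial in $y_1,\ldots,y_{m-1}$ of degree less than $i-1$. Applying (\ref{orth2}) to $(1-y_m)Q$ proves the claim about $P_0$. Now apply it to $(ky_m-w+|y|)Q$ and use
$$(k-t)\binom kt=(t+1)\binom k{t+1}=k\binom{k-1}t .$$
The result is $k\sum_{y'}\binom{k-1}{w-1-|y'|}G(y')Q(y')=0$, where $y'$ runs over $\{0,1\}^{m-1}$. Parts 2 and 3 follow from (\ref{orth2}) with test polynomials not involving $y_m$; in part 2 one uses Pascal's rule.
\end{proof}

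\begin{lemma}\label{Lpos}
If $c\ge\kappa(w,r)$, then $0<E(r,c,0)<E(r,c,1)<\ldots<E(r,c,w)$.
\end{lemma}
\begin{proof}
We may assume $w\ge1$. Write $E_t=E(r,c,t)$. The polynomial $h=(1-\zeta)^r(1+\zeta)^c$ satisfies $(1-\zeta^2)h'=(c-r-(c+r)\zeta)h$, so
$$tE_t=(c-r)E_{t-1}-(c+r-t+2)E_{t-2}.$$
Put $\varepsilon=\sqrt{2(r+1)/w}$. We show that $E_t\ge(1+\varepsilon)E_{t-1}$ for $0\le t\le w$, starting from $E_{-1}=0$ and $E_0=1$. By the recurrence, the step to $t$ follows from
$$c-r-\frac{c+r-t+2}{1+\varepsilon}\ge(1+\varepsilon)t .$$
This is equivalent to $c\ge r+2(r+1)/\varepsilon+(2+\varepsilon)t$, and the right side is at most $\kappa(w,r)$.
\end{proof}

A {\em signed product of degree $i$} is a nonzero constant times a product of $i$ factors on pairwise disjoint pairs of coordinates, each factor being $x_a-x_b$ or $x_a+x_b-1$. In the variables $z_a=1-2x_a$ these factors are proportional to $z_a\mp z_b$.

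The next lemma is known \cite{V,V2}. We include its short proof.
\begin{lemma}\label{Lcube}
Let $P$ be a nonzero polynomial of degree at most $i$ on $\{0,1\}^m$. Then $|P|\ge2^{m-i}$. If equality holds and $P$ is homogeneous of degree $i$ in $z_1,\ldots,z_m$, then $P$ is a signed product of degree $i$.
\end{lemma}
\begin{proof}
Choose a monomial of $P$ of largest degree. It survives every assignment of the variables outside it, which gives the bound.

We prove the second claim by induction on $i$, the case $i=0$ being trivial. Write $P=z_aG+H$ with $G\ne0$ and with $G,H$ free of $z_a$. Then
$$2^{m-i}=|H+G|+|H-G|\ge|G|\ge2^{m-i}.$$
So $G$ is a signed product $\gamma\Pi$ of degree $i-1$, where $\Pi$ is a product of factors $z_b+\epsilon z_c$ with $\epsilon=\pm1$. Moreover, $H=\pm G$ at every point.

For one such factor write $H=A+Bz_b+Cz_c+Dz_bz_c$. Since $H$ vanishes for $z_c=-\epsilon z_b$, we have $A=\epsilon D$ and $C=\epsilon B$. Homogeneity forces $A=D=0$, so $H=B(z_b+\epsilon z_c)$. Repeating this for the other factors gives $H=\Pi R$, where $R$ is a linear form in the remaining variables. Its absolute value is $|\gamma|$ everywhere, so $R=\pm\gamma z_d$ for some $d$. Thus $P=\gamma\Pi\cdot(z_a\pm z_d)$.
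\end{proof}

\begin{lemma}[Erd\H os \cite{Erdos}]\label{LLO}
Let $c_1,\ldots,c_L$ be nonzero real numbers. The proportion of choices of signs for which $\pm c_1\pm\ldots\pm c_L$ takes a given value is at most $2^{-L}\binom L{\lfloor L/2\rfloor}\le L^{-1/2}$.
\end{lemma}

\section{Constructions of functions with minimum support}\label{S4}
Let $F_1(i,j)$ be the class of polynomials
$$\gamma\prod_{s=1}^i(x_{a_s}-x_{b_s})\prod_{s=1}^{j-i}x_{d_s},$$
where $\gamma\ne0$ and the $i+j$ indices are distinct. For $i\ge1$, let $F_2(i)$ be the class of signed products of degree $i$ with exactly one factor of the form $x_a+x_b-1$.

\begin{lemma}\label{Lcon}
\begin{enumerate}
\item If $f\in F_1(i,j)$ and $j\le w$, then $f\in U_{[i,j]}(n,w)$ and $|f|=2^i\binom{n-i-j}{w-j}$.
\item If $f\in F_2(i)$, $i<w$ and $n=2w$, then $f\in U_i(n,w)$ and $|f|=2^i\binom{n-2i}{w-i-1}$.
\item If $w\ge3i$ and a signed product $f$ of degree $i$ belongs to $U_i(n,w)$, then either $f\in F_1(i,i)$, or $f\in F_2(i)$ and $n=2w$.
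\end{enumerate}
\end{lemma}
\begin{proof}
A monomial of degree $j-i$ on $J(n-2i,w-i)$ has $\binom{n-i-j}{w-j}$ nonzero values. The function $x_1+x_2-1$ on $J(2v,v)$ has degree one, zero sum and $2\binom{2v-2}{v-2}$ nonzero values. Parts 1 and 2 now follow from Lemma~\ref{Ldiff}(2), with $v=w-i+1$ in part 2.

For part 3, suppose that $f$ has $r\ge1$ factors $x_a+x_b-1$. Take partial differences along all its other pairs. By Lemma~\ref{Ldiff}(1), the product $h$ of these $r$ factors lies in $U_r(n',w')$, where $n'-2w'=n-2w$ and $w'\ge2r$. Its eigenvalue is $w'(n'-w')-r(n'-r+1)$.

Consider a vertex with zeros in all $2r$ coordinates of $h$. On $w'(n'-w'-2r)$ of its neighbors $h$ has the same nonzero value as at the vertex, and on the others $h$ vanishes. The eigenvalue equation gives $n'-2w'=r-1$. A vertex with ones in all these coordinates gives, in the same way, $n'-2w'=1-r$. Hence $r=1$ and $n=2w$.
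\end{proof}

\section{A weighted problem in the hypercube}\label{S5}
In the following theorem the weights $E(r,c,\cdot)$ do not depend on the parameter $k$ that defines orthogonality. Only the case $r=0$, $c=k$ will be applied, but the induction needs the general case.

\begin{theorem}\label{T1}
Let $0\ne P\in\mathcal P(m,k,w;i,j)$, and let $r\ge0$ and $c\ge\kappa(w,r+i)+1$ be integers. Then
\begin{equation}\label{main}
\sum_{y\in Supp(P)}E(r,c,w-|y|)\ \ge\ 2^iE(r,c+m-i-j,w-j).
\end{equation}
If $j<w$ and equality holds, then $P\in F_1(i,j)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lpos}, the function $t\mapsto E(r,c,t)$ is nonnegative and nondecreasing for $t\le w$. It is strictly increasing for $-1\le t\le w$.

First let $i=0$. Let $y_T$ be a monomial of $P$ of largest degree $j'\le j$. Every assignment $u$ of the variables outside $T$ extends to a point $y\in Supp(P)$, and $|y|\le j'+|u|$. So the left side of (\ref{main}) is at least
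$$\sum_uE(r,c,w-j'-|u|)=E(r,c+m-j',w-j').$$
For $0\le s<j$ we have $c+m-s-1\ge\kappa(w-s,r)$, and therefore
$$E(r,c+m-s,w-s)-E(r,c+m-s-1,w-s-1)=E(r,c+m-s-1,w-s)>0 .$$
This proves (\ref{main}). If equality holds, then $j'=j$, and by strict monotonicity every point of $Supp(P)$ of weight at most $w$ contains $T$. So $P$ agrees with a multiple of $y_T$ on all words of weight at most $j$, and hence everywhere.

Now let $i\ge1$, so that $m\ge1$. We use induction on $m$. Write $P=P_0+y_mG$ and put $P_1=P_0+G$. Let $[\,\cdot\,]$ be $1$ if the condition inside holds and $0$ otherwise. The left side of (\ref{main}) is
\begin{equation}\label{sum}
\sum_{y\in\{0,1\}^{m-1}}\Big([P_0(y)\ne0]\,E(r,c,w-|y|)+[P_1(y)\ne0]\,E(r,c,w-1-|y|)\Big).
\end{equation}

Suppose that $G=0$. Then (\ref{sum}) is the sum of $E(r,c+1,w-|y|)$ over $Supp(P_0)$. Both claims follow from Lemma~\ref{Lrestr}(2) and induction.

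Suppose that $P_0=0$. Then (\ref{sum}) is the sum of $E(r,c,w-1-|y|)$ over $Supp(G)$, and $P=y_mG$. Both claims follow from Lemma~\ref{Lrestr}(3) and induction.

Suppose that $P_0\ne0$ and $G\ne0$. We have $E(r,c,t)=E(r+1,c,t)+E(r,c,t-1)$ and
\begin{equation}\label{tri}
[P_0(y)\ne0]+[P_1(y)\ne0]\ge[G(y)\ne0].
\end{equation}
Hence (\ref{sum}) is at least
$$\sum_{y\in Supp(P_0)}E(r+1,c,w-|y|)+\sum_{y\in Supp(G)}E(r,c,w-1-|y|).$$
By Lemma~\ref{Lrestr}(1), the induction hypothesis applies to both sums. For the first one, note that $r+i$ has not changed. With $c'=c+m-i-j$ we get the lower bound
$$2^{i-1}E(r+1,c',w-j)+2^{i-1}E(r,c'+1,w-j)=2^iE(r,c',w-j),$$
where we used $(1-\zeta)+(1+\zeta)=2$. This is (\ref{main}).

Assume that equality holds in this last case and that $j<w$. By induction, $P_0\in F_1(i-1,j)$ and $G\in F_1(i-1,j-1)$. Moreover, (\ref{tri}) is an equality for $|y|\le w-1$. In particular, $G(y)=-P_0(y)$ at every point $y\in Supp(P_0)$ of weight $j$.

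Fix such a point, and let $y_a-y_b$ be a factor of $P_0$. Exchanging the coordinates $a$ and $b$ changes the sign of $P_0(y)$, and so it changes the sign of $G(y)\ne0$. For a member of $F_1(i-1,j-1)$ this is possible only if $y_a-y_b$ is one of its factors. Thus $P_0$ and $G$ have the same $i-1$ differences as factors. Each remaining factor $y_d$ of $G$ is nonzero at $y$, so it is a factor of $P_0$ as well. Comparing the values at $y$, we find $P_0=-y_eG$ for a variable $y_e$ not occurring in $G$. Therefore $P=(y_m-y_e)G\in F_1(i,j)$.
\end{proof}

\section{Problem \ref{P2} for $n\ge\min\{10w,\,2w+20j^{1/5}w^{4/5}\}$}\label{S6}
To apply Theorem~\ref{T1}, we show that a function with small support has a large class of coordinates.

\begin{theorem}\label{T2}
Let $0\le i\le j\le w$ and
\begin{equation}\label{range}
n\ge\min\{10w,\ 2w+20j^{1/5}w^{4/5}\}.
\end{equation}
Then every nonzero $f\in U_{[i,j]}(n,w)$ satisfies
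$$|f|\ge2^i\binom{n-i-j}{w-j},$$
and the bound is attained. If $j<w$, it is attained exactly by the functions from $F_1(i,j)$.
\end{theorem}
\begin{proof}
Call the bound $B$. It is attained by Lemma~\ref{Lcon}(1). We argue by induction on $j$. For $j=0$ the function is constant and there is nothing to prove.

Let $j\ge1$ and $|f|\le B$. It suffices to find a class of size
\begin{equation}\label{goal}
k\ge\kappa(w,i)+1 .
\end{equation}
Indeed, Lemma~\ref{Lred} and Theorem~\ref{T1} with $r=0$, $c=k$ then give $|f|\ge B$, together with the description of equality.

The parameters $(n-2,w-1,j-1)$ also satisfy (\ref{range}). Let $\{a,b\}$ be an active pair. By Lemma~\ref{Ldiff}(1) and induction, $|f^{ab}|\ge B/2$ if $i\ge1$. If $i=0$, then
$$|f^{ab}|\ge\binom{n-j-1}{w-j}=\frac{n-w}{n-j}\,B\ge \frac B2 .$$
By (\ref{split}), we conclude that
\begin{equation}\label{half}
\text{every active pair is split by at least $B/2\ge|f|/2$ points of $Supp(f)$.}
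\end{equation}

{\em Case 1: $n\ge10w$.} Each vertex splits $w(n-w)$ pairs. By (\ref{half}), there are at most $2w(n-w)$ active pairs. Let $k$ be the size of a largest class. If $k\le n/2$, the number of active pairs is at least $n(n-k)/2\ge n^2/4>2w(n-w)$. If $n/2<k\le n-3w$, it is at least $k(n-k)\ge3w(n-3w)>2w(n-w)$. Hence $k\ge7w+1$. Since $8w(w+1)\le(3w+1)^2$, we have $\kappa(w,i)+1\le6w+2$, and (\ref{goal}) follows.

{\em Case 2: $n<10w$.} Put $\delta=n-2w$ and $\eta=\delta^2/(2n^2)\le1/2$. By (\ref{range}), $\delta\ge20j^{1/5}w^{4/5}$, and in particular $\delta^2\ge2n$. Take a maximal family of disjoint active pairs. Let $\nu$ be its size and $N(x)$ the number of its pairs split by $x$. We claim that $\nu\le\delta/4$. We may assume $\nu\ge1$, and then $|f|\ge B/2$ by (\ref{half}).

No vertex splits more than $w$ disjoint pairs. For $s\le w$, the proportion of vertices that split $s$ given disjoint pairs is
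$$\prod_{t=0}^{s-1}\frac{(n-2t)^2-\delta^2}{2(n-2t)(n-2t-1)}\le\Big(\frac{1-\eta}2\Big)^s .$$
Expanding over subfamilies, we see that the average of $(1+2\eta)^{N(x)}$ over all vertices is at most $(1+\eta-\eta^2)^\nu$. By (\ref{half}), the average of $N$ over $Supp(f)$ is at least $\nu/2$. Jensen's inequality gives
$$|f|\,(1+2\eta)^{\nu/2}\le\binom nw(1+\eta-\eta^2)^\nu .$$
We have $(1+\eta-\eta^2)^2\le1+2\eta-\eta^2\le(1+2\eta)e^{-\eta^2/2}$. Write $(u)_s$ for the falling factorial, and recall that $(u)_s\ge(u/e)^s$ for integers $u\ge s$. Then
$$e^{\nu\eta^2/4}\le\frac2B\binom nw=\frac{2\,(n)_{i+j}}{2^i\,(w)_j\,(n-w)_i}\le2(10e)^je^i\le e^{5j}.$$
Therefore
$$\nu\le\frac{20j}{\eta^2}=\frac{80jn^4}{\delta^4}\le\frac{8\cdot10^5\,jw^4}{\delta^4}\le\frac\delta4 .$$
The coordinates outside the family lie in one class, so there is a class of size $k\ge n-2\nu\ge2w+\delta/2$. Finally,
$$\kappa(w,i)+1-2w\le2j+4\sqrt{jw}\le6j^{1/5}w^{4/5}\le\delta/2,$$
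and (\ref{goal}) holds again.
\end{proof}

Taking $i=j$ gives the following.
\begin{corollary}
If $n\ge10w$, then for every $i$ the minimum cardinality of the support of a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$ is $2^i\binom{n-2i}{w-i}$.
\end{corollary}

\section{Problem \ref{P1} for a fixed eigenvalue number}\label{S7}
When $w/n$ is close to $1/2$, an average pair is split by about half of all vertices, and (\ref{half}) is of no use. We replace it by a stability statement.

\begin{lemma}\label{Lstab}
For every $i\ge0$ there is $\varepsilon_i>0$ with the following property. If $n>1/\varepsilon_i$, $w/n>1/2-\varepsilon_i$, and a nonzero $f\in U_i(n,w)$ has density less than $2^{-i}+\varepsilon_i$, then $f$ is a signed product of degree $i$.
\end{lemma}
\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Let $i\ge1$, put $\varepsilon=\varepsilon_{i-1}$, and suppose that $\varepsilon_i$ does not exist. Then there is a sequence of nonzero functions $f\in U_i(n,w)$, none of them a signed product of degree $i$, with $n\to\infty$, $w/n\to1/2$ and density at most $2^{-i}+o(1)$. We pass to subsequences freely.

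Probabilities and expectations refer to a uniformly random vertex $x$. Any bounded number of its coordinates are asymptotically independent uniform bits. Put $S=Supp(f)$.

{\em Step 1: the number of disjoint active pairs is bounded.} Suppose not. Fix a large integer $R$, and take $\nu$ disjoint active pairs, where $\nu$ is fixed and $\nu\ge16/\varepsilon^2+(4i-3)R$. Let $g_s$ be the partial difference of $f$ along the $s$th pair. Put $\xi_s(x)=1$ if $x$ splits this pair and $\xi_s(x)=-1$ otherwise, and let $\alpha_s=\mathbb E[1_S\xi_s]$.

The functions $\xi_1,\ldots,\xi_\nu$ are asymptotically orthonormal. Hence $\sum_s\alpha_s^2\le\Pr(S)+o(1)<1$ for large $n$. So at least $(4i-3)R$ of the pairs satisfy $\alpha_s\le\varepsilon/4$. For these pairs, (\ref{split}) shows that the density of $g_s$ is at most
$$(2+o(1))(\Pr(S)+\alpha_s)\le2^{1-i}+\varepsilon/2+o(1).$$
By Lemma~\ref{Ldiff}(1) and induction, each of these $g_s$ is a signed product of degree $i-1$. In particular, it involves only $2i-2$ coordinates.

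Join two of these pairs if the product belonging to one of them involves a coordinate of the other. The resulting graph has average degree at most $4i-4$, so it has an independent set of size $R$. Keep only these $R$ pairs.

Let $N(x)$ be the number of them that $x$ splits. Let $L(x)$ be the number of those split pairs for which also $g_s(x)\ne0$. Then
$$L\le N,\qquad\mathbb EL=2^{-i}R+o(1),\qquad\mathbb E|N-R/2|\le\sqrt R/2+o(1).$$
Put $\pi=\Pr(L\ge\sqrt R)$. We have $\mathbb EL\le\sqrt R+\pi R/2+\mathbb E|N-R/2|$, whence $\pi\ge2^{1-i}-3/\sqrt R-o(1)$.

Consider an orbit of the group generated by the transpositions of the $R$ pairs. All $g_s$ are constant on it, and so is $L$. On this orbit $f$ is a constant plus $\frac12\sum\pm g_s$, where the sum is over the split pairs and each choice of signs occurs once. If $L\ge\sqrt R$, then by Lemma~\ref{LLO} the function $f$ vanishes on at most a proportion $R^{-1/4}$ of the orbit. Hence
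$$\Pr(S)\ge(2^{1-i}-3/\sqrt R)(1-R^{-1/4})-o(1).$$
For large $R$ this contradicts $\Pr(S)\le2^{-i}+o(1)$.

{\em Step 2: passage to the hypercube.} By Step 1, we may assume that $f$ has a class of size $n-m$ with $m$ fixed. By Lemma~\ref{Lred}, $f(x)=P(y)$ with $P\in\mathcal P(m,n-m,w;i,i)$. Normalize $P$ so that its largest absolute value is $1$. We may assume that $Supp(P)$ is the same along the sequence and that $P$ tends to a polynomial $P^*\ne0$.

For every $y$ we have $\binom{n-m}{w-|y|}/\binom nw\to2^{-m}$. Hence $|P|\le2^{m-i}$. Also, $P^*$ has degree at most $i$ and, by (\ref{orth2}), is orthogonal on $\{0,1\}^m$ to all polynomials of smaller degree than $i$. So $P^*$ is homogeneous of degree $i$ in $z_1,\ldots,z_m$.

Since $Supp(P^*)\subseteq Supp(P)$, Lemma~\ref{Lcube} shows that the two supports coincide and that $P^*$ is a signed product of degree $i$. A suitable combination $P-\gamma P^*$ has fewer than $2^{m-i}$ nonzero values, so it is zero by the same lemma. Thus $f$ is a signed product of degree $i$, a contradiction.
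\end{proof}

\begin{theorem}\label{T3}
For every $i\ge1$ there is $n_0(i)$ such that the following holds for all $n\ge n_0(i)$ and all $w$ with $i<w\le n/2$. Let $f$ be a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$.
\begin{enumerate}
\item If $n>2w$, then $|f|\ge2^i\binom{n-2i}{w-i}$, with equality if and only if $f\in F_1(i,i)$.
\item If $n=2w$, then $|f|\ge2^i\binom{n-2i}{w-i-1}$, with equality if and only if $f\in F_2(i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $n-2w\ge20i^{1/5}w^{4/5}$, apply Theorem~\ref{T2}. Otherwise $w/n>1/2-10(i/n)^{1/5}$. In this range the density of a function from $F_1(i,i)$ tends to $2^{-i}$ as $n\to\infty$. So for large $n$ an eigenfunction with minimum support satisfies the hypotheses of Lemma~\ref{Lstab}, and it is a signed product of degree $i$. By Lemma~\ref{Lcon}(3), it lies in $F_1(i,i)$, or else $n=2w$ and it lies in $F_2(i)$. The supports of these functions are given by Lemma~\ref{Lcon}(1,2). For $n=2w$ we have $\binom{n-2i}{w-i-1}<\binom{n-2i}{w-i}$, so only the class $F_2(i)$ is optimal.
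\end{proof}

For $w=i$ the minimum is $2^i$ \cite{FP}. Thus, for each $i$, the minimum is known in all but finitely many Johnson graphs.

\begin{remark}\label{R1}
Some exceptions are unavoidable. The function $x_1+x_2+x_3-1$ belongs to $U_1(6,2)$ and has $6$ nonzero values, while the formula gives $8$. So the constant $10$ in Theorem~\ref{T2} cannot be replaced by $3$. By Lemma~\ref{Ldiff}(2), this example yields a function in $U_i(2i+4,i+1)$ with $3\cdot2^i$ nonzero values instead of $4\cdot2^i$. So $n_0(i)$ must grow with $i$.
\end{remark}

\section{Bitrades and inclusion matrices}\label{S8}
Let $0\le t<j$. A {\em $t$-bitrade with blocks of size $j$} is a pair $(T_0,T_1)$ of disjoint nonempty families of $j$-subsets of $\{1,\ldots,n\}$ such that every $t$-subset lies in equally many blocks of $T_0$ and of $T_1$. The classical bound $|T_0|+|T_1|\ge2^{t+1}$ corresponds to $w=j$ in the next statement.

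\begin{corollary}
Let $t<j\le w$, assume (\ref{range}), and let $(T_0,T_1)$ be a $t$-bitrade with blocks of size $j$. Then at least $2^{t+1}\binom{n-t-1-j}{w-j}$ subsets of size $w$ contain different numbers of blocks from $T_0$ and from $T_1$. The bound is attained.
\end{corollary}
\begin{proof}
Put $g=1_{T_0}-1_{T_1}$. On $J(n,j)$ this function is orthogonal to all polynomials of degree at most $t$. The function $f=\sum_Jg(J)x_J$ on $J(n,w)$ is nonzero, because the monomials $x_J$ are linearly independent. For $|A|\le t$,
$$\sum_xf(x)x_A=\sum_Jg(J)\binom{n-|J\cup A|}{w-|J\cup A|}.$$
The binomial coefficient depends only on $J\cap A$. So it is a polynomial of degree at most $t$ in the word $J$, and the sum vanishes. Hence $f\in U_{[t+1,j]}(n,w)$, and Theorem~\ref{T2} applies. The monomials of a function from $F_1(t+1,j)$, sorted by sign, form a bitrade that attains the bound.
\end{proof}

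Let $W$ be the inclusion matrix whose rows are the $w$-subsets and whose columns are the $j$-subsets of $\{1,\ldots,n\}$. Its columns are a basis of $U_{[0,j]}(n,w)$. So deleting a set of rows lowers the rank exactly when that set contains the support of a nonzero function from this space. The case $i=0$ of Theorem~\ref{T2} therefore extends the result of \cite{GPS} quoted in the introduction to a linear range of $n$.

\begin{corollary}
Let $j<w$ and assume (\ref{range}). If at most $\binom{n-j}{w-j}$ rows of $W$ are deleted, then its real rank remains $\binom nj$, unless the deleted rows are exactly the supersets of one $j$-set.
\end{corollary}

\end{document}
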